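\documentclass{amsart}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Pointwise convergence of waves and spherical means]
{The exact range of pointwise convergence for the wave equation and Stein's spherical means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge2$ and $1<p\le\infty$, we determine, endpoints included, when waves with data in $W^{s,p}(\R^n)$ and Stein's spherical means of functions in $L^p(\R^n)$ converge almost everywhere. For H\"older data the condition is $s>\frac{n-1}{2n}$.
\end{abstract}
\maketitle

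\section{Introduction}

Let $n\ge2$ and $|D|=\sqrt{-\Delta}$. The wave in $\R^n$ with initial position $f$ and zero initial velocity is
\begin{equation}\label{wave}
u(x,t)=\cos(t|D|)f(x).
\end{equation}
For $\Re\alpha>-n/2$, Stein's spherical mean of order $\alpha$ is
\begin{equation}\label{means}
A_t^\alpha f=m_\alpha(t|D|)f,\qquad
m_\alpha(\rho)=\Gamma\big(\tfrac n2+\alpha\big)\Big(\frac2\rho\Big)^{\frac n2+\alpha-1}J_{\frac n2+\alpha-1}(\rho).
\end{equation}
The orders $\alpha=1$ and $\alpha=0$ give the averages over balls and over spheres. We ask when \eqref{wave} and \eqref{means} tend to $f$ almost everywhere as $t\to0$. The two questions are parallel, since $A^\alpha_t$ is a wave propagator that gains $\Re\alpha+\frac{n-1}2$ derivatives. For H\"older data, the first is the wave version of the problem that Carleson \cite{Ca} posed for the Schr\"odinger equation.

For $p\le2$ the thresholds are classical. Cowling \cite{Co} proved convergence of \eqref{wave} for $f\in H^s$, $s>1/2$; see also \cite{RV}. Stein \cite{St2} proved that $\sup_{t>0}|A_t^\alpha f|$ is bounded on $L^p$, $1<p\le2$, in the optimal range $\Re\alpha>1-n+\frac np$. His result for $p>2$ was improved by Bourgain \cite{Bo}, by Mockenhaupt, Seeger and Sogge \cite{MSS}, and by Miao, Yang and Zheng \cite{MYZ}. Liu, Shen, Song and Yan \cite{LSSY} showed that for $p\ge2$ the maximal inequality requires
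\begin{equation}\label{LSSY}
\Re\alpha\ge\max\Big\{\frac1p-\frac{n-1}2,\ -\frac{n-1}p\Big\}.
\end{equation}
Strict inequality in \eqref{LSSY} is sufficient. This follows from the local smoothing theorem, due to Guth, Wang and Zhang \cite{GWZ} in the plane and to OpenAI \cite{O} in all dimensions; see \cite{Ro} for an account of the implication.

These results leave the convergence problem undecided for $p>\frac{2n}{n-1}$. Stein's maximal principle \cite{St1} does not give a weak $L^p$ bound when $p>2$, and the second condition in \eqref{LSSY} is in fact unnecessary for convergence. (A similar gap occurs for Schr\"odinger means on the line \cite{F}.) To our knowledge, the only obstruction to convergence found so far is the first condition, which is forced by plane waves. For \eqref{wave} it asks for $1/p$ derivatives, so it says nothing about H\"older data. The undecided region is the shaded triangle in Figure \ref{fig}.

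We prove that convergence fails in this whole triangle, including its upper edge. Put $W^{s,p}=(1-\Delta)^{-s/2}L^p(\R^n)$ and
\begin{equation}\label{sp}
s_n=\frac{n-1}{2n},\qquad s(p)=\max\Big\{\frac np-\frac{n-1}2,\ \frac1p,\ s_n\Big\}.
\end{equation}
The meaning of pointwise limits for rough data is fixed in Section \ref{red}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\fill[gray!45] (0,0)--(3,1)--(0,1)--cycle;
\draw[->] (0,0)--(9.6,0) node[right]{\footnotesize $1/p$};
\draw[->] (0,0)--(0,6.3) node[above]{\footnotesize $s$};
\draw[thick] (0,1)--(3,1)--(4.5,1.5)--(9,6);
\draw[dashed] (0,0)--(3,1);
\draw[dotted] (3,0)--(3,1) (4.5,0)--(4.5,1.5) (9,0)--(9,6);
\node[below] at (3,0){\footnotesize $\frac{n-1}{2n}$};
\node[below] at (4.5,0){\footnotesize $\frac12$};
\node[below] at (9,0){\footnotesize $1$};
\node[left] at (0,1){\footnotesize $\frac{n-1}{2n}$};
\node[left] at (0,6){\footnotesize $\frac{n+1}2$};
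\node at (3,3.8){\footnotesize convergence};
\node at (7.3,1.5){\footnotesize divergence};
\end{tikzpicture}
\caption{The threshold $s(p)$.}\label{fig}
\end{figure}

\begin{theorem}\label{main}
Let $n\ge2$, $1<p\le\infty$, $s\ge0$ and $\Re\alpha>-n/2$.
\begin{enumerate}
\item[(a)] $\cos(t|D|)f\to f$ almost everywhere as $t\to0$, for every $f\in W^{s,p}$, if and only if $s>s(p)$.
\item[(b)] $A_t^\alpha f\to f$ almost everywhere as $t\to0$, for every $f\in L^p$, if and only if $\Re\alpha>s(p)-\frac{n-1}2$.
\end{enumerate}
\end{theorem}

On the horizontal part of the threshold, a single continuous function serves as a counterexample for all $p$.

\begin{theorem}\label{holder}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] If $s>s_n$, then $\cos(t|D|)f\to f$ almost everywhere for every $f\in C^s(\R^n)$. On the other hand, there is an $f\in C^{s_n}(\R^n)$, belonging to $W^{s_n,p}$ for all $2\le p\le\infty$, such that for almost every $x\in\R^n$ the function $t\mapsto\cos(t|D|)f(x)$ is essentially unbounded on every interval $(0,\de)$.
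\item[(b)] If $\Re\alpha\le-\frac{(n-1)^2}{2n}$, there is an $f\in C_0(\R^n)\cap L^2$ such that for almost every $x\in\R^n$ the means $A^\alpha_tf(x)$ are unbounded on every interval $(0,\de)$.
\end{enumerate}
\end{theorem}

Thus the critical H\"older exponent is $1/4$ in the plane and $1/3$ in $\R^3$. After multiplication by a cutoff, the examples have compact support and diverge almost everywhere in any prescribed ball.

What is new here is the divergence for $p>\frac{2n}{n-1}$ and for H\"older data, and its proof is self-contained. The convergence statements are routine consequences of \cite{St2} and of local smoothing, so for $n\ge3$ and $p>2$ they depend on the preprint \cite{O}. For $p\le\frac{2n}{n-1}$, divergence comes from the familiar point and plane wave singularities, which we include for completeness.

Our construction has two stages. At one frequency, we pack many disjoint thin spherical caps into a cube, in such a way that their foci sweep out a set of comparable measure. A single cap is a Lorentz rescaling of the standard focusing example, and we superpose the caps with random signs, as in \cite{St1}. To reach the endpoint, we make $J$ different frequencies focus at the \emph{same} time $t(x)$, for most $x$. This gives a wave of size $J$ from data of size $J^{1/2}$, a comparison in the spirit of Karagulyan's work \cite{K} on directional Hilbert transforms. The time is written as $t=|x-y|$, and the pairs $(x,y)$ are distributed according to a transport plan. The bounds on its marginals guarantee that there is room for the caps of the next frequency.

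We write $a\lesssim b$ if $a\le Cb$. The constants may depend on $n,p,s,\alpha$ and on the time scale $\de$, but not on the frequency. The total mass of a measure $\pi$ is denoted by $|\pi|$.

\section{Reduction to a local problem}\label{red}

We treat the two problems together. Let $T_t=m(t,|D|)$, where either
\[
m(t,\rho)=\cos(t\rho)(1+\rho^2)^{-\gamma/2}\ \text{ with }\gamma\ge0,
\quad\text{or}\quad
m(t,\rho)=m_\alpha(t\rho)\ \text{ with }\gamma=\alpha+\tfrac{n-1}2 .
\]
In both cases we put $s=\Re\gamma$. In the first case $T_th$ is the wave with datum $f=(1-\Delta)^{-s/2}h$. The function $m$ is smooth and even in $\rho$. For $\rho\ge1$, and uniformly for $t$ in compact subsets of $(0,\infty)$, the asymptotics of Bessel functions give
\begin{equation}\label{symbol}
\begin{gathered}
m(t,\rho)=e^{it\rho}a_+(t,\rho)+e^{-it\rho}a_-(t,\rho),\qquad
|\partial_t^j\partial_\rho^ka_\pm|\lesssim_{j,k}\rho^{-s-k},\\
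a_+(t,\rho)=c(t)\rho^{-\gamma}+O(\rho^{-s-1}),
\end{gathered}
\end{equation}
where $c(t)$ is continuous and never zero.

Let $\vp\in C_c^\infty((0,\infty))$. Integration by parts in $t$ shows that $\int m(t,|\xi|)\vp(t)\,dt$ is the Fourier transform of a Schwartz function $k_\vp$, which depends continuously on $\vp$. Hence, for $h\in L^p$ and \emph{every} $x$, the formula $\vp\mapsto h*k_\vp(x)$ defines $t\mapsto T_th(x)$ as a distribution on $(0,\infty)$. If $T_th(x)$ is a locally integrable function of $(x,t)$, this agrees with the usual meaning for almost every $x$. We say that $T_th(x)$ is bounded on an interval, or has a limit as $t\to0$, if the distribution is represented there by a function with that property.

For $0<\de\le1$, let
\[
M_\de h(x)=\sup\big\{|h*k_\vp(x)|:\ \vp\in C_c^\infty((\de/2,\de)),\ \|\vp\|_1\le1\big\}.
\]
This is the $L^\infty(\de/2,\de)$ norm of $t\mapsto T_th(x)$. It is lower semicontinuous in $(h,x)\in L^p\times\R^n$.

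\begin{lemma}\label{baire}
Let $X$ be either $L^p$ with $1<p<\infty$, or $C_0\cap L^2$. Suppose that for each $\de\in(0,1]$ and each ball $\Omega$ of radius $\de/10$ there are Schwartz functions $h_J$ such that
\begin{equation}\label{hump}
\|h_J\|_X\to0,\qquad M_\de h_J\to\infty\ \text{ in measure on }\Omega .
\end{equation}
Then there is an $h\in X$ such that, for almost every $x\in\R^n$, we have $M_\de h(x)=\infty$ for all $\de=2^{-l}$, $l\ge0$.
\end{lemma}

\begin{proof}
Consider the set of $h\in X$ with $|\{x\in\Omega:M_\de h(x)>N\}|>|\Omega|-1/N$. It is open, by lower semicontinuity and Fatou's lemma. If $h$ is Schwartz, then $M_\de h$ is bounded, so $h+h_J$ belongs to the set for large $J$. The set is therefore dense. Now apply Baire's theorem, letting $N$ run over the positive integers, $\de$ over the numbers $2^{-l}$, and $\Omega$ over a countable cover of $\R^n$.
\end{proof}

From now on, until the appendix, we fix $\de\in(0,1]$. By translation invariance it is enough to consider the ball $\Omega$ in
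\[
\Omega=B\big(\tfrac{3\de}4e_n,\tfrac\de{10}\big)\ \subset\
Z=\big\{z\in\R^n:\ \de/2<|z|<\de,\ z_n>|z|/2\big\}.
\]
The first proposition contains the classical examples. The second is the main step of the paper.

\begin{proposition}\label{easy}
Let $1<p<\infty$ and $s\le\max\{\frac np-\frac{n-1}2,\frac1p\}$. For every large $J$ there is a Schwartz function $h$ with $\|h\|_p\lesssim J^{1/p}$ and $M_\de h\gtrsim J$ on $\Omega$.
\end{proposition}

\begin{proposition}\label{prop}
Let $s\le s_n$. There is a $c_0>0$ with the following property. For each $\e>0$ there is a $C_\e$ such that, for every sufficiently large $J$, some Schwartz function $h$ satisfies
\begin{equation}\label{key}
\|h\|_2+\|h\|_\infty\le C_\e J^{1/2},\qquad
|\{x\in\Omega:M_\de h(x)\ge c_0J\}|\ge|\Omega|-4\e .
\end{equation}
\end{proposition}

These propositions imply all the negative statements in Theorems \ref{main} and \ref{holder}. Indeed, divide the function of Proposition \ref{easy} by $J^{(1+1/p)/2}$. This gives \eqref{hump} with $X=L^p$, and Lemma \ref{baire} proves the necessity in Theorem \ref{main} for $1<p\le\frac{2n}{n-1}$.

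Next let $s\le s_n$. Divide the function of Proposition \ref{prop} by $J^{3/4}$, and let $\e\to0$ slowly as $J\to\infty$. This gives \eqref{hump} with $X=C_0\cap L^2$. The function $h$ supplied by Lemma \ref{baire} lies in $L^p$ for all $2\le p\le\infty$. This proves the necessity in Theorem \ref{main} for $p\ge\frac{2n}{n-1}$, as well as Theorem \ref{holder}(b). For Theorem \ref{holder}(a), take $\gamma=s_n$ and $f=(1-\Delta)^{-s_n/2}h$. Since $h$ is bounded and $0<s_n<1$, we have $f\in C^{s_n}$.

Proposition \ref{easy} is proved in Section \ref{model} and Proposition \ref{prop} in Section \ref{proof}. The positive statements are proved in the appendix.

\section{Model waves and their foci}\label{model}

Fix $\beta\in C_c^\infty((1/2,2))$ with $\beta\ge0$ and $\int\beta=1$.

\begin{lemma}\label{kernel}
There are Schwartz functions $\psi_R$, $R\ge1$, with $|\psi_R(x)|=R^n|\psi_1(Rx)|$ and with Fourier support in $\{R/2<|\xi|<2R\}$, such that for all large $R$
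\begin{equation}\label{pos}
\Re\big[c(t)^{-1}T_t\psi_R(z)\big]\ge\tfrac12R^{\frac{n+1}2-s}
\end{equation}
whenever $z\in Z$, $\de/2<t<\de$ and $\big|t-|z|\big|\le\frac1{2R}$.
\end{lemma}

\begin{proof}
Choose $\zeta\in C^\infty(S^{n-1})$ equal to $1$ where $\omega_n\le-1/4$ and to $0$ where $\omega_n\ge0$. For $z\in Z$, the function $\zeta$ vanishes near $z/|z|$ and equals $1$ near $-z/|z|$. By stationary phase there is a constant $b\ne0$ such that
\[
\int_{S^{n-1}}e^{i\rho z\cdot\omega}\zeta(\omega)\,d\omega
=b\,(\rho|z|)^{-\frac{n-1}2}e^{-i\rho|z|}+O(\rho^{-\frac{n+1}2}),\qquad z\in Z,\ \rho\ge1 .
\]
Define
\[
\widehat{\psi_R}(\xi)=(2\pi)^nb^{-1}R^{-s}|\xi|^\gamma\Big(\frac{|\xi|}R\Big)^{-\frac{n-1}2}\beta\Big(\frac{|\xi|}R\Big)\zeta\Big(\frac\xi{|\xi|}\Big).
\]
Then $\widehat{\psi_R}(\xi)=R^{\gamma-s}\widehat{\psi_1}(\xi/R)$, and polar coordinates give
\[
T_t\psi_R(z)=R^{\frac{n-1}2-s}\Big(|z|^{-\frac{n-1}2}\int m(t,\rho)\rho^\gamma e^{-i\rho|z|}\beta(\rho/R)\,d\rho+O(1)\Big).
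\]
Insert \eqref{symbol}. The term containing $a_-$ has phase $-\rho(t+|z|)$, and it contributes $O(1)$ to the integral after an integration by parts. Hence
\[
c(t)^{-1}T_t\psi_R(z)=R^{\frac{n+1}2-s}\Big(|z|^{-\frac{n-1}2}\int e^{iR(t-|z|)\rho}\beta(\rho)\,d\rho+O(R^{-1})\Big).
\]
The last integral has real part at least $\cos1>1/2$, and $|z|<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{easy}]
Let $R_k=2^{J+k}$, $1\le k\le J$. In any dimension $d$,
\begin{equation}\label{lac}
\Big\|\sum_{k=1}^JR_k^{d/p}(1+R_k|x|)^{-d-1}\Big\|_{L^p(\R^d)}\lesssim J^{1/p}.
\end{equation}
Indeed, the sum is $O(\min\{R_J,|x|^{-1}\}^{d/p})$ everywhere, and it is comparable to its first term for $|x|\ge1/R_1$.

If $s\le\frac np-\frac{n-1}2$, take $h=\sum_kR_k^{s-\frac{n+1}2}\psi_{R_k}$. Then \eqref{lac} with $d=n$ bounds $\|h\|_p$, and \eqref{pos} with $t=|x|$ gives $M_\de h(x)\gtrsim J$ for $x\in\Omega$.

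If $s\le1/p$, write $x=(x',x_n)$. Choose a Schwartz function $\Phi$ on $\R^{n-1}$, with compact Fourier support, such that $|\Phi|\ge1$ on the unit ball. Put
\[
H_R(x)=\Phi(x')\int e^{-iR\rho x_n}(R\rho)^\gamma\beta(\rho)\,d\rho,\qquad h=\sum_kH_{R_k}.
\]
Since $|H_R(x)|\lesssim R^s|\Phi(x')|(1+R|x_n|)^{-2}$, the case $d=1$ of \eqref{lac} bounds $\|h\|_p$. At a frequency $\xi=(\xi',-R\rho)$ of $H_R$ we have $|\xi|=R\rho+O(R^{-1})$. For $x\in\Omega$ and $t=x_n$, it follows from \eqref{symbol} that
\[
T_tH_R(x)=c(t)\Phi(x')+O(R^{-1}),
\]
the term with $a_-$ being again non-stationary. Summing in $k$ gives $M_\de h(x)\gtrsim J$.
\end{proof}

The next lemma is the source of the exponent $s_n$. Each set $E_j$ in it is part of a spherical cap of width $R^{-s_n}$ and thickness $R^{-1}$, and $B_j$ is a box of points at which this cap focuses. The width is chosen to make the volumes of the cap and the box comparable.

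\begin{lemma}\label{caps}
There are $\eta,\theta\in(0,1)$, depending only on $n$ and $\de$, with the following property. Let $q,q'$ be axis-parallel cubes of the same side length, at most $\de/10$, such that $q-q'\subset Z$. For every sufficiently large $R$ there are finitely many disjoint sets $B_j\subset q$ and disjoint sets $E_j\subset q'$ such that
\begin{equation}\label{size}
|B_j|\ge|E_j|=\eta R^{s_n-\frac{n+1}2},\qquad\sum_j|E_j|\ge\theta|q|,
\end{equation}
and
\begin{equation}\label{focus}
\big||x-y|-|x-\tilde y|\big|\le\frac1{2R}\qquad\text{for }x\in B_j,\ \ y,\tilde y\in E_j .
\end{equation}
\end{lemma}

\begin{proof}
We have $q'=q-v$ with $v\in Z$. Use orthonormal coordinates $y=(\bar y,y_*)\in\R^{n-1}\times\R$ in which $v$ points along the positive last axis. Let $P$ be the cube concentric with $q$, parallel to these axes, whose side $d$ is that of $q$ divided by $2\sqrt n$. Its concentric double lies in $q$. With a small constant $a\in(0,1)$ to be chosen, put
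\[
\sigma=R^{-s_n},\qquad w=\frac a{\sigma R},\qquad\ell=\frac a{\sigma^2R},\qquad\mu=R^{s_n-\frac{n+1}2}.
\]
Since $\sigma^{2n}=R^{1-n}$, we have
\begin{equation}\label{balance}
\sigma^{n-1}R^{-1}=\mu,\qquad w^{n-1}\ell=a^n\mu,\qquad w/\sigma=\ell=aR^{-1/n}.
\end{equation}
Tile space by half-open boxes of dimensions $w\times\dots\times w\times\ell$. Let $B_j$ be those contained in $P$, and let $x_j$ be their centres. For large $R$ they cover at least half of $P$. Let $I$ be the projection of the interior of $P-v$ to the last axis, and set
\[
C_j=\{y:\ |\bar y-\bar x_j|<\sigma,\ y_*\in I\}.
\]
For large $R$ this cylinder lies in $q'$ and has diameter at most $2d$. Its volume is $\omega_{n-1}\sigma^{n-1}d$, where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$.

Let $\eta=\min\{a^n/(2\cdot3^{n-1}),\ \omega_{n-1}/20\}$. We choose disjoint sets $E_j\subset C_j$ of measure $\eta\mu$ one after another, each contained in a shell
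\begin{equation}\label{shell}
\Big\{y:\ \frac k{4R}\le|y-x_j|<\frac{k+1}{4R}\Big\},\qquad k=k(j)\in\mathbb Z .
\end{equation}
Suppose that the $E_i$ with $i<j$ have been chosen. If $C_i$ meets $C_j$, then $B_i$ lies in $\{x\in P:|\bar x-\bar x_j|<3\sigma\}$. These boxes $B_i$ therefore have total volume at most $3^{n-1}|C_j|$. As $|E_i|=\eta a^{-n}|B_i|$, the earlier sets $E_i$ cover at most half of $C_j$. At most $10Rd$ of the shells \eqref{shell} meet $C_j$. So one of them contains an unused part of $C_j$ of measure at least
\[
\frac{|C_j|}{20Rd}=\frac{\omega_{n-1}}{20}\mu\ge\eta\mu ,
\]
and we take $E_j$ inside that part. Since $\sum_j|E_j|\ge\eta\sum_j|B_j|\ge\eta d^n/2$, we obtain \eqref{size} with $\theta=\frac12\eta(2\sqrt n)^{-n}$.

It remains to check \eqref{focus}. If $p\in B_j$ and $y\in C_j$, then $|\bar p-\bar y|\le2\sigma$ and $p_*-y_*\ge|v|-d\ge\de/4$. The unit vector $(p-y)/|p-y|$ thus has the form $(O(\sigma),1+O(\sigma^2))$. This vector is the gradient of $|p-y|$ in $p$. Integrating it from $x_j$ to $x\in B_j$, we get
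\[
|x-y|=|x_j-y|+(x-x_j)_*+O(w\sigma+\ell\sigma^2).
\]
The error is $O(a/R)$, with a constant depending only on $n$ and $\de$. Fix $a$ so that the error is at most $1/(8R)$. Subtracting the same formula for $\tilde y$ and using \eqref{shell} gives \eqref{focus}.
\end{proof}

It is essential that $\eta$ and $\theta$ do not depend on the size of the cubes, because the lemma will be applied at smaller and smaller scales.

\section{Proof of Proposition \ref{prop}}\label{proof}

Throughout this section $s\le s_n$. Consider the bounded open set
\[
G=\{(x,y):\ x\in\Omega,\ x-y\in Z\}.
\]
For a Schwartz function $h$, define a continuous function on $\overline G$ by
\[
V[h](x,y)=\Re\big[c(t)^{-1}T_th(x)\big],\qquad t=|x-y| .
\]
It is real linear in $h$, and
\begin{equation}\label{VM}
|V[h](x,y)|\lesssim M_\de h(x)\qquad\text{on }G.
\end{equation}
A \emph{plan} is a positive Borel measure with compact support in $G$, whose $x$-marginal and $y$-marginal are both dominated by Lebesgue measure. By \eqref{VM}, we want a plan of mass close to $|\Omega|$, most of which lies where $V[h]$ is large.

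The following lemma adds one frequency. It rearranges a given plan at a very small scale, so that the earlier frequencies, represented by $F$, are hardly affected, while the new one makes a positive contribution.

\begin{lemma}\label{step}
Let $\kappa=\eta\theta/64$. Let $\pi$ be a plan, let $F:\overline G\to[0,\infty)$ and $\chi:\R^n\to[0,1]$ be continuous, and let $\e>0$. For every sufficiently large $R$ there are a measurable function $g$, vanishing outside $\Omega-Z$ and satisfying $|g|\le\chi$, and a plan $\tilde\pi$, such that $|\tilde\pi|\ge|\pi|-\e$ and
\begin{equation}\label{stepineq}
\int F\exp\big(\kappa\chi(y)-V[\psi_R*g]\big)\,d\tilde\pi\le\int F\,d\pi+\e .
\end{equation}
\end{lemma}

\begin{proof}
Let $\e'>0$ be small. We first replace $\pi$ by finitely many pairs of cubes, as in the classical approximation of doubly stochastic measures by permutations (compare \cite{Br}).

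Tile $\R^n$ by congruent half-open cubes $Q_a$ of side at most $\de/10$. Take them so small that, whenever $Q_a\times Q_b$ meets the support of $\pi$, its closure lies in $G$, and both $F$ and $\chi(y)$ vary by at most $\e'$ on this closure. The numbers $\pi_{ab}=\pi(Q_a\times Q_b)$ have row and column sums at most $|Q_a|$. Divide each $Q_a$ into congruent subcubes of volume $\tau$. For every $(a,b)$, choose $\lfloor\pi_{ab}/\tau\rfloor$ subcubes $q\subset Q_a$ and equally many subcubes $q'\subset Q_b$, and match them in pairs. The bounds on the row and column sums allow us to do this with no cube used twice as a $q$, or twice as a $q'$.

Call the resulting pairs $(q_i,q_i')$, and put
\[
F_i=\sup_{q_i\times q_i'}F,\qquad\chi_i=\inf_{q_i'}\chi .
\]
Since $|\pi|\le|\Omega|\le1$, for small $\tau$ we have
\begin{equation}\label{cubes}
\sum_i|q_i|\ge|\pi|-\e',\qquad\sum_iF_i|q_i|\le\int F\,d\pi+\e' .
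\end{equation}
The cubes are now fixed, independently of $R$.

Next we define $g$. Apply Lemma \ref{caps} to each pair $(q_i,q_i')$, with the same large $R$, to get sets $B_{ij}$ and $E_{ij}$. With independent uniform random signs $r_{ij}$, put
\[
g=R^{s-s_n}\sum_{i,j}r_{ij}\,\chi_i\,\mathbf 1_{E_{ij}},\qquad V=V[\psi_R*g].
\]
The sets $E_{ij}$ are disjoint and $s\le s_n$, so $|g|\le\chi$. Fix $(x,y)\in B_{ij}\times E_{ij}$ and let $t=|x-y|$. By \eqref{focus}, \eqref{pos} and \eqref{size}, the coefficient of $r_{ij}$ in $V(x,y)$ is
\[
R^{s-s_n}\chi_i\int_{E_{ij}}\Re\big[c(t)^{-1}T_t\psi_R(x-\tilde y)\big]\,d\tilde y\ \ge\ \frac{\eta\chi_i}2 .
\]
The sum of the other terms of $V(x,y)$ is symmetric and independent of $r_{ij}$. Therefore
\begin{equation}\label{quarter}
\mathbb P\big(V(x,y)\ge\eta\chi_i/2\big)\ge\tfrac14 .
\end{equation}

Let $\nu_i$ be the measure on $q_i\times q_i'$ with density $\sum_j(2|B_{ij}|)^{-1}\mathbf 1_{B_{ij}\times E_{ij}}$. By \eqref{size}, both of its marginals have density at most $1/2$, and $|\nu_i|\ge\theta|q_i|/2$. Let $\nu_i'$ be the restriction of $\nu_i$ to the set $\{V\ge\eta\chi_i/2\}$. By \eqref{quarter}, the expectation of $|\nu_i'|$ is at least $\theta|q_i|/8$. We fix the signs so that
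\begin{equation}\label{signs}
\sum_iF_i\chi_i|\nu_i'|\ge\frac\theta8\sum_iF_i\chi_i|q_i| .
\end{equation}

We now restore the missing mass, spreading it so widely that $V$ is negligible on most of it. Let $\phi_i(x)$ and $\phi_i'(y)$ be the marginal densities of $\nu_i'$. Let $\nu_i''$ be the measure on $q_i\times q_i'$ with density
\[
\frac{(1-\phi_i(x))(1-\phi_i'(y))}{|q_i|-|\nu_i'|}\ \le\ \frac2\tau .
\]
The marginals of $\nu_i'+\nu_i''$ are exactly Lebesgue measure on $q_i$ and on $q_i'$. By polar coordinates in $y$ about $x$, Plancherel's theorem and \eqref{symbol},
\[
\iint_G|V|^2\,dx\,dy\lesssim\int_{\de/2}^\de\|T_t(\psi_R*g)\|_2^2\,dt\lesssim R^{-2s}\|g\|_2^2\lesssim R^{-2s_n},
\]
for any choice of the signs. As $\tau$ is independent of $R$, it follows that $\sum_i\nu_i''(\{V<-\e'\})\le\e'$ for large $R$. Define
\[
\tilde\pi=\sum_i\big(\nu_i'+\mathbf 1_{\{V\ge-\e'\}}\nu_i''\big).
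\]
This is a plan, and $|\tilde\pi|\ge|\pi|-2\e'$ by \eqref{cubes}.

Finally, on $q_i'$ we have $\kappa\chi\le\kappa\chi_i+\e'$. The left side of \eqref{stepineq} is therefore at most
\[
e^{2\e'}\sum_iF_i\,e^{\kappa\chi_i}\Big(|q_i|-\big(1-e^{-\eta\chi_i/2}\big)|\nu_i'|\Big).
\]
For $0\le r\le1$ we have $1\le e^r\le1+2r$ and $1-e^{-r}\ge r/2$. Thus the last expression is at most
\[
e^{2\e'}\sum_iF_i\Big(|q_i|+2\kappa\chi_i|q_i|-\frac\eta4\chi_i|\nu_i'|\Big)
\le e^{2\e'}\sum_iF_i|q_i|\le e^{2\e'}\Big(\int F\,d\pi+\e'\Big).
\]
Here we used \eqref{signs}, the identity $2\kappa=\eta\theta/32$, and \eqref{cubes}. A small enough $\e'$ gives the lemma.
\end{proof}

We now iterate Lemma \ref{step}. The function $\chi$ will act as a stopping rule which keeps the data bounded. Fix $\e>0$, and let $\Lambda=KJ^{1/2}$, where $K=K(\e)$ is chosen below.

Start with $h_0=0$. Let $\pi_0$ be the image, under $x\mapsto(x,x-\frac{3\de}4e_n)$, of Lebesgue measure on a compact subset of $\Omega$ of measure at least $|\Omega|-\e$. This is a plan. Given $h_0,\dots,h_k$ and $\pi_k$, put
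\begin{gather*}
\chi_k=\max\big\{0,\min\{1,\Lambda+1-|h_k|\}\big\},\qquad N_k=\sum_{i<k}\chi_i,\\
F_k(x,y)=\exp\big(\kappa N_k(y)-V[h_k](x,y)\big).
\end{gather*}
Apply Lemma \ref{step} to $\pi_k$, $F_k$ and $\chi_k$, with $\e/J$ in place of $\e$, at a large frequency $R_k$. It provides a function $g_k$ and a plan $\pi_{k+1}$. Set
\[
h_{k+1}=h_k+\psi_{R_k}*g_k ,
\]
which is again a Schwartz function. We take $R_k\ge4R_{k-1}$ if $k\ge1$, and we also take $R_k$ so large that
\begin{equation}\label{incr}
|\psi_{R_k}*g_k|\le|\psi_{R_k}|*\chi_k\le\|\psi_1\|_1\,\chi_k+1/J\qquad\text{on }\R^n .
\end{equation}
This is possible because $\chi_k$ is uniformly continuous. The integrand on the left of \eqref{stepineq} is exactly $F_{k+1}$, and $F_0=1$. After $J$ steps we obtain
\begin{equation}\label{final}
|\pi_J|\ge|\Omega|-2\e,\qquad\int F_J\,d\pi_J\le|\Omega|+\e .
\end{equation}

We claim that $h=h_J$ satisfies \eqref{key}. The increments $\psi_{R_k}*g_k$ have disjoint Fourier supports and bounded $L^2$ norms, so
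\begin{equation}\label{L2}
\|h_k\|_2^2\le C_1J,\qquad0\le k\le J,
\end{equation}
with $C_1$ independent of $J$ and $K$. At a point where $\chi_k=0$, \eqref{incr} gives $|h_{k+1}|\le|h_k|+1/J$. At any other point $|h_k|<\Lambda+1$, and so $|h_{k+1}|\le\Lambda+1+\|\psi_1\|_1+1/J$. By induction,
\[
\|h_J\|_\infty\le KJ^{1/2}+2+\|\psi_1\|_1 .
\]
This proves the first part of \eqref{key}.

For the second part, observe that $\chi_k=1$ unless $|h_k|>\Lambda$. By \eqref{L2} this exception has measure at most $C_1K^{-2}$. Hence $\int(J-N_J)\,dy\le C_1K^{-2}J$, and
\[
|\{y:N_J(y)<J/2\}|\le2C_1K^{-2}=\e
\]
if we choose $K=(2C_1/\e)^{1/2}$. The bound on the $y$-marginal of $\pi_J$ then shows that $N_J(y)\ge J/2$ outside a set of $\pi_J$-measure at most $\e$. By \eqref{final} and Chebyshev's inequality, for large $J$ we also have $F_J\le e^{\kappa J/4}$ outside a set of $\pi_J$-measure at most $\e$. Off these two sets,
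\[
V[h_J]=\kappa N_J-\log F_J\ge\kappa J/4 .
\]
By \eqref{VM}, there is thus a $c_0>0$, independent of $\e$ and $J$, such that
\[
\pi_J\big(\{(x,y):M_\de h_J(x)\ge c_0J\}\big)\ge|\Omega|-4\e .
\]
The $x$-marginal of $\pi_J$ is dominated by Lebesgue measure on $\Omega$. This gives the second part of \eqref{key}, and Proposition \ref{prop} is proved. \qed

\section{Appendix}

Here we prove the convergence statements in Theorems \ref{main} and \ref{holder}. The arguments are standard and follow \cite{MSS,LSSY,Ro}. Put $p_c=\frac{2n}{n-1}$, so that $s(p_c)=1/p_c=s_n$. We use two known results.

\begin{theorem}[{\cite{GWZ} for $n=2$; \cite{O} for all $n\ge2$, see also \cite[Theorems 1.1 and 1.2]{W}}]\label{LS}
Let $\la\ge1$, and let $f$ be a Schwartz function with Fourier support in $\{\la/2\le|\xi|\le2\la\}$. For every $\e>0$,
\[
\|e^{\pm it|D|}f\|_{L^{p_c}(\R^n\times[1,2])}\lesssim_\e\la^\e\|f\|_{p_c}.
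\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{St2}}]\label{Stein}
If $1<p\le2$ and $\Re\alpha>1-n+\frac np$, then for Schwartz functions $f$
\begin{equation}\label{max}
\big\|\sup_{t>0}|A_t^\alpha f|\big\|_p\lesssim\|f\|_p .
\end{equation}
\end{theorem}

Let $P_\la$, $\la\in2^{\mathbb Z}$, be smooth Littlewood--Paley projections. We first show that for $\la\ge1$ and $1\le p\le p_c$,
\begin{equation}\label{dyadic}
\big\|\sup_{0\le t\le2}|e^{\pm it|D|}P_\la f|\big\|_p\lesssim_\e\la^{s(p)+\e}\|f\|_p .
\end{equation}
Rescale Theorem \ref{LS} to the intervals $[2^{-l},2^{1-l}]$ with $1\le2^l\le\la$, and sum. For $t\le1/\la$ the operators $e^{\pm it|D|}P_\la$ are uniformly bounded on $L^{p_c}$. So the theorem holds with $[0,2]$ in place of $[1,2]$. The inequality
\[
\sup_{[0,2]}|F|\lesssim\la^{1/p}\big(\|F\|_{L^p[0,2]}+\la^{-1}\|F'\|_{L^p[0,2]}\big)
\]
now gives \eqref{dyadic} for $p=p_c$. Together with Plancherel's theorem, it also gives the case $p=2$. For $p=1$, the kernel of $e^{\pm it|D|}P_\la$ is bounded, uniformly in $0\le t\le2$, by
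\[
C\la^n(1+\la|x|)^{-\frac{n-1}2}(1+|x|)^{-n-1},
\]
whose integral is $O(\la^{(n+1)/2})$. Interpolation between $p=1$, $2$ and $p_c$ yields \eqref{dyadic}. Using a slightly wider projection, we may replace $\|f\|_p$ by $\|P_\la f\|_p$ on its right side.

Let $1<p\le p_c$, $s>s(p)$ and $f\in W^{s,p}$. By \eqref{dyadic}, for almost every $x$ the series $\sum_{\la\ge1}\cos(t|D|)P_\la f(x)$ converges uniformly on $[0,2]$. Its terms, and the low frequency part of the wave, are continuous in $t$. Hence $u(x,\cdot)$ is represented by a continuous function on $[0,2]$, whose value at $0$ is $f(x)$ for almost every $x$.

Next let $2<p\le p_c$ and $s=\Re\alpha+\frac{n-1}2>1/p$. In \eqref{symbol}, write $a_\pm(t,\cdot)=a_\pm(1,\cdot)+\int_1^t\partial_ra_\pm(r,\cdot)\,dr$. Each symbol on the right has $L^p$ multiplier norm $O(\la^{-s})$ at frequency $\la$. Thus \eqref{dyadic} gives an $\e>0$ such that
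\[
\big\|\sup_{1\le t\le2}|A_t^\alpha P_\la f|\big\|_p\lesssim\la^{-\e}\|P_\la f\|_p,\qquad\la\ge2 .
\]
By scaling, and since $p\ge2$,
\[
\big\|\sup_{l\in\mathbb Z}\ \sup_{2^l\le t\le2^{l+1}}|A_t^\alpha P_{2^{-l}\la}f|\big\|_p
\lesssim\la^{-\e}\Big(\sum_l\|P_{2^{-l}\la}f\|_p^p\Big)^{1/p}\lesssim\la^{-\e}\|f\|_p .
\]
These bounds can be summed over $\la\ge2$. The remaining frequencies $|\xi|\lesssim1/t$ contribute at most a constant times the Hardy--Littlewood maximal function. Combined with Theorem \ref{Stein}, this proves \eqref{max} for $1<p\le p_c$ and $\Re\alpha>s(p)-\frac{n-1}2$.

Given $f\in L^p$, choose Schwartz functions $f_k\to f$ with $\sum_k\|f_{k+1}-f_k\|_p<\infty$. By \eqref{max}, for almost every $x$ the functions $A_t^\alpha f_k(x)$ converge uniformly in $t>0$, and $f_k(x)\to f(x)$. The limit represents $A_t^\alpha f(x)$, and it tends to $f(x)$ as $t\to0$.

It remains to treat $p>p_c$ and H\"older data. By the Paley--Wiener theorem, the kernels of $\cos(t|D|)$ and $A^\alpha_t$ are supported in $\{|x|\le t\}$. To prove convergence in a given ball, we may therefore multiply $f$ by a smooth compactly supported cutoff equal to $1$ near that ball. The product lies in $L^{p_c}$ if $f\in L^p$. It lies in $W^{s',p_c}$ for every $s'<s$ if $f\in W^{s,p}$ or $f\in C^s$. Since $s(p)=s(p_c)=s_n$, the case $p=p_c$ completes the proof. \qed

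\end{document}
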